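# REGRESSION WITH COARSENED PREDICTORS IN HIGH DIMENSIONS: MINIMAX RATES FOR EVERY LOG-CONCAVE DESIGN

Claude

*Autonomous unpublished manuscript*

Pairs $(W_i,Y_i)$, with $W_i\in\mathbb R^d$, are used to estimate $m(x)=\mathrm E(Y|X=x)$, where $X$ is $W$ plus normal noise of variance $\sigma^2$ in each coordinate. In fixed dimension a simple estimator is $\sqrt n$-consistent, but the sample size it needs grows exponentially with $d$. We show that, when the design distribution is known and log-concave, polynomially many observations suffice for every bounded regression function. For every isotropic log-concave design with bounded Poincaré constant, the sample size needed for risk $\epsilon$ is $d^{\,\Theta(\sigma^{-2}\log(1/\epsilon))}$. For the same designs, the minimax risk of ordinary regression under a gradient constraint is of order $\log d/\log n$, and the metric entropy of Lipschitz functions is $d^{\,\Theta(1/\epsilon^2)}$. These results follow from a mixing theorem: the Markov chain that alternately removes and adds the noise comes within bounded chi-squared divergence of equilibrium in $O(\sigma^{-2}\log d)$ steps, from all starting points outside a set of small probability.

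## 1. Introduction.

1.1. *Motivation and models.* We study the effect of dimension on regression with coarsened predictors. The data are independent copies $(W_1,Y_1),\dots,(W_n,Y_n)$ of a pair $(W,Y)$, where $W\in\mathbb R^d$, $d\ge2$, and

$$\mathrm E(Y|W)=g(W),\qquad \mathrm E(Y^2|W)\le 1.\tag{1.1}$$

Future responses must be predicted from

$$X=W+\delta,\qquad \delta\sim \mathrm N(0,\sigma^2I),\tag{1.2}$$

where $\delta$ is independent of $(W,Y)$ and $\sigma$ is known. The target is $m(x)=\mathrm E(Y|X=x)$. Write $f_W$, $f_\delta$ and $\psi$ for the densities of $W$, $\delta$ and $X$. The loss is the excess prediction error, that is, squared distance in $L^2(\psi)$.

Delaigle, Hall and Müller [10] introduced this problem for $d=1$ and general $f_\delta$. They proposed

$$\hat m=\hat\varphi/\hat\psi,\qquad \hat\varphi(x)=n^{-1}\sum_{i=1}^nY_if_\delta(x-W_i),\qquad \hat\psi(x)=n^{-1}\sum_{i=1}^nf_\delta(x-W_i),\tag{1.3}$$

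and found that coarsening makes $\sqrt n$-consistency possible without a parametric model for $g$. Carroll, Delaigle and Hall [8] treated training predictors that are themselves contaminated.

The $\sqrt n$-rate says little when $d$ is large. Even for a normal design, $\hat m$ fails unless $n$ is exponential in $d$; see Section 3.1. Since $g$ is arbitrary, and distinct design points lie at distances of order $\sqrt d$, one might expect every estimator to fail in this way. We show that coarsening in fact reduces the required sample size to a power of $d$, under the first of the following conditions.

$(A_1)$ (log-concavity) $f_W$ is log-concave, and $\kappa\ge1$ is a constant such that $\operatorname{var}f(W)\le\kappa\,\mathrm E|\nabla f(W)|^2$ for all locally Lipschitz $f$.

$(A_2)$ (standardization) $\mathrm E(W)=0$ and $\operatorname{cov}(W)=I$.

Every log-concave density has a finite Poincaré constant $\kappa$. Kannan, Lovász and Simonovits [13] conjectured that, under $(A_2)$, it is bounded by a universal constant. Klartag [14] proved a bound of order $\log d$, and a recent preprint of Balasubramanian and Kasiviswanathan [4] gives a dimension-free bound. With that result, $\kappa$ can be replaced by a universal constant in all our statements for designs satisfying $(A_2)$. We display $\kappa$ throughout, and our proofs use neither [4] nor [14].

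The closest earlier work is that of Bizeul and Klartag [5], on regression of Lipschitz functions without coarsening. They prove entropy and minimax lower bounds for all isotropic log-concave designs. Their estimators are polynomials, and attain the lower bounds when polynomials approximate Lipschitz functions as well as they do under the normal law. That property fails for some simple log-concave designs. Milman [18] compared the spectra of strongly log-concave and normal laws by means of contractions. For general log-concave laws, the transport map of Mikulincer and Shenfeld [17] is Lipschitz on average, with a constant that involves powers of $\log d$. Our upper bounds use neither polynomials nor transport from the normal law. They give the Gaussian order of the exponent for every log-concave design with bounded $\kappa$.

As for the projection estimator of [5], we take $f_W$ to be known. Since $\psi$ determines $f_W$, this idealizes the situation in which labeled data are scarce and coarsened predictors are plentiful. We do not determine how many unlabeled observations are needed, and we make no claim about computing time.

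1.2. *Estimators.* Define contractions $Q:L^2(f_W)\to L^2(\psi)$ and $Q^*:L^2(\psi)\to L^2(f_W)$, adjoint to one another, by

$$Qf(x)=\mathrm E\{f(W)|X=x\},\qquad Q^*h(w)=\mathrm E\,h(w+\delta).$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of either space. Then $m=Qg$.

The operator $B=QQ^*$ is self-adjoint, with spectrum in $[0,1]$. It is the transition operator of the chain that draws $W$ from its conditional law given $X$, and then coarsens $W$ afresh. Its transition density with respect to $\psi(y)\,dy$ is

$$b_1(x,y)=\frac{\psi_1(x,y)}{\psi(x)\psi(y)},\qquad \psi_1(x,y)=\int f_\delta(x-w)f_\delta(y-w)f_W(w)\,dw.$$

The function $\psi_1$ also appears in the limiting covariance of $\hat m$ in [10]. Let $b_r$ be the transition density for $r$ steps, and put

$$D_r(x)=\int b_r(x,y)^2\,\psi(y)\,dy .$$

Thus $D_r(x)-1$ is the chi-squared divergence from equilibrium after $r$ steps from $x$.

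Given $\epsilon\in(0,1)$ and an integer $r\ge1$, let $\Pi_\epsilon$ be the spectral projection of $B$ for the interval $[\epsilon,1]$, and let $G_r=\{x:D_{33r}(x)\le6\}$. Our estimator is a filtered version of (1.3):

$$\tilde m=1_{G_r}\,\Pi_\epsilon(\hat\varphi/\psi).\tag{1.4}$$

It is linear in the responses.

1.3. *Generalizations.* Suppose that the error is $\delta+\delta'$, where $\delta$ is as at (1.2) and $\delta'$ is independent of $(W,Y,\delta)$, with any known law. The new target is the conditional expectation of $m(X)$ given $X+\delta'$. Applying this contraction to $\tilde m$ preserves all our upper bounds.

The method also applies when there is no coarsening and the target is $g$. In that case we treat $\sigma$ as a smoothing parameter and use

$$\tilde g=Q^*\tilde m.\tag{1.5}$$

This is discussed in Section 2.3.

## 2. Theoretical results.

Throughout, $c$, $C$ and $d_0$ denote positive universal constants, whose values may change between appearances. We have not optimized any constant. Put

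$$\gamma=\frac{\sigma^2}{4(\kappa+\sigma^2)} .$$

Proofs are in Section 4.

2.1. *Repeated coarsening.* All our upper bounds rest on the following result.

THEOREM 1. *Under $(A_1)$, for every $\sigma>0$ and every integer $r\ge1$,*

$$P\{D_{33r}(X)>6\}\le d\,e^{-\gamma r}.$$

The chain with operator $B$ is the proximal sampler of Lee, Shen and Tian [16], observed after its noise step. Chen et al. [9] showed that, under a Poincaré inequality, its chi-squared divergence decreases geometrically. After one step from a fixed point the divergence is typically exponential in $d$, so that their bound requires of order $d\kappa/\sigma^2$ steps when $\sigma\le1$. Theorem 1 replaces $d$ by $\log d$ for most starting points, with no assumption of strong convexity or of a logarithmic Sobolev inequality.

The proof runs two copies of the chain with the same noise. Log-concavity alone shows that the copies do not move apart. We show that, on average over starting points, the Poincaré inequality forces them together at an exponential rate. A Harnack inequality then turns closeness into a bound on $D_{33r}$.

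The main consequence is a bound on the effective dimension of the estimator. The operator $1_{G_r}B^{33r}$ has squared Hilbert–Schmidt norm at most 6, by the definition of $G_r$, and $B^{-33r}\Pi_\epsilon$ has operator norm at most $\epsilon^{-33r}$. Hence

$$\|1_{G_r}\Pi_\epsilon\|_{\rm HS}^2\le6\,\epsilon^{-66r},\qquad P(X\notin G_r)\le d\,e^{-\gamma r}.\tag{2.1}$$

2.2. *Case where the predictor is coarsened.*

THEOREM 2. *Under (1.1), (1.2) and $(A_1)$,*

$$\mathrm E\|\tilde m-m\|^2\le\epsilon+\frac{6\,\epsilon^{-66r}}{n}+d\,e^{-\gamma r}.\tag{2.2}$$

*In particular, if $\epsilon\le\frac12$ and $r=\lceil\gamma^{-1}\log(d/\epsilon)\rceil$, then the risk is at most $3\epsilon$ whenever*

$$n\ge(d/\epsilon)^{\,C(1+\kappa/\sigma^2)\log(1/\epsilon)} .$$

Nothing is assumed about $g$ beyond (1.1). The next theorem shows that the exponent has the right order for each individual design. For a fixed $f_W$, let $R_n=\inf\sup\mathrm E\|\check m-m\|^2$, where the infimum is over all estimators $\check m$ and the supremum is over all conditional laws of $Y$ given $W$ that satisfy (1.1).

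THEOREM 3. *Assume $(A_1)$ and $(A_2)$, and let $0<\sigma\le1$ and $n\ge2$.*

(i) *If $\log n\le\sigma^{-2}(\log d)^2$, then*

$$R_n\le8\exp\Big(-\frac{c\,\sigma^2\log n}{\kappa\log d}\Big).$$

(ii) *If $d\ge d_0$ and $d\le n\le\exp(d^{1/3})$, then*

$$R_n\ge c\exp\Big(-\frac{C\sigma^2\log n}{\log d}\Big).$$

Thus, for fixed $\sigma\le1$, large $d$ and $d^{-1}\le\epsilon\le c$, the smallest $n$ for which $R_n\le\epsilon$ lies between

$$d^{\,c\,\sigma^{-2}\log(1/\epsilon)}\qquad\text{and}\qquad d^{\,C\kappa\,\sigma^{-2}\log(1/\epsilon)} .$$

When $\kappa$ is bounded, all isotropic log-concave designs are therefore equally difficult, up to a constant factor in the exponent. For sample sizes beyond the range in (i), Theorem 2 still applies, but we do not claim that it is sharp.

2.3. *Case where the predictor is observed exactly.* Let $S_n=\inf\sup\mathrm E\|\check g-g\|^2$. Here the supremum is over conditional laws satisfying (1.1) for which $g$ is locally Lipschitz and $\mathrm E|\nabla g(W)|^2\le1$. Also, let $H(\epsilon)$ be the logarithm of the largest size of an $\epsilon$-separated subset of

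$$\mathcal L=\{f:\ f\text{ is 1-Lipschitz and }\|f\|\le1\}\subset L^2(f_W).$$

THEOREM 4. *Assume $(A_1)$ and $(A_2)$.*

(i) *If $d\ge d_0$ and $d\le n\le\exp(d^{1/3})$, then*

$$c\,\frac{\log d}{\log n}\le S_n\le C\kappa\,\frac{\log d}{\log n}.$$

(ii) *For all $\epsilon\in(0,1)$, $\ H(\epsilon)\le(\kappa d/\epsilon)^{C\kappa/\epsilon^2}$.*

Theorem 1.5 of [5] states that $H(\epsilon)\ge c\binom{d}{\lfloor c/\epsilon\rfloor^2}$ for every isotropic log-concave design and $d^{-\eta}<\epsilon<1$, where $\eta\in(0,\frac14)$ is universal. Part (ii) supplies the matching upper bound. For bounded $\kappa$, large $d$ and $d^{-\eta}<\epsilon<c$, the two together give

$$\log H(\epsilon)\asymp\epsilon^{-2}\log d .$$

## 3. Illustrations.

3.1. *Normal design.* Let $W\sim\mathrm N(0,I)$. After $r$ steps from $x$, the chain has a normal law with mean $(1+\sigma^2)^{-r}x$. For $\sigma\le1$, the order $\sigma^{-2}\log d$ in Theorem 1 is therefore necessary. The trace of $B$, which governs the variance of the unfiltered estimator $\hat\varphi/\psi$, equals $(1+\sigma^{-2})^d$. Estimating the denominator, as at (1.3), does not remove the exponential dependence on $d$.

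PROPOSITION 1. *Let $d\ge3$ and $W\sim\mathrm N(0,I)$, and let $Y$ be a random sign independent of $W$, so that $m=0$. Then*

$$\mathrm E\|\hat m-m\|^2\ge1-\Big\{\frac{2(1+\sigma^2)\log(2n)}{d-2}\Big\}^{1/2}.$$

For fixed $\sigma$, the risk of $\hat m$ thus tends to 1 whenever $\log n=o(d)$. By Theorem 2, the maximum risk of $\tilde m$ tends to 0, for suitable $\epsilon$ and $r$, whenever $\log n/\log d\to\infty$.

3.2. *Laplace design.* Let the coordinates of $W$ be independent standardized Laplace variables, so that $\kappa$ is bounded. The rate of polynomial approximation available for Lipschitz functions is only logarithmic in the degree, already in one coordinate; see Section 2.3 of [5]. Theorems 3 and 4 nevertheless give the same rates as for the normal design.

This example also explains the factor $1_{G_r}$ in (1.4). The normalized indicators $h_j$ of the slabs $\{j\le x_1<j+1\}$ are orthonormal in $L^2(\psi)$, and $\|Q^*h_j\|$ is bounded away from zero. Hence $B$ is not compact, and $\Pi_\epsilon$ has infinite rank for small $\epsilon$. An exceptional set is unavoidable in (2.1).

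## 4. Proofs.

4.1. *Proof of Theorem* 1. Put $s=\sigma^2$ and $\kappa'=\kappa+s$. Let $(X_v)_{v\ge0}$ be standard Brownian motion started at $X_0=W$, and let $p_v$ be the density of $X_v$, so that $p_s=\psi$. We use two standard facts.

First, $p_v$ is log-concave, by Prékopa's theorem. Moreover, each $x$-derivative of $\log p_v$ of order at least 2 is bounded, uniformly for $v$ in compact subsets of $(0,\infty)$. Indeed, apart from the term $-I/v$ in the Hessian, these derivatives are multiples of cumulants of the law of $W$ given $X_v=x$. That law has density $e^{-|w|^2/(2v)}$ times a log-concave function, so its central moments are bounded uniformly in $x$.

Second, for $v\le s$, the density $p_v$ satisfies the Poincaré inequality with constant $\kappa'$. This follows on conditioning on $W$ and using the Gaussian Poincaré inequality and $(A_1)$.

We first work with a chain that removes only part of the noise. Fix $a\in(0,s)$ and put $\tau=s-a$. Let $F_t$ be the vector field, periodic in $t$ with period $2\tau$, given by

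$$F_t=\nabla\log p_{s-t}\quad(0\le t<\tau),\qquad F_t=0\quad(\tau\le t<2\tau).$$

It is globally Lipschitz in $x$, and

$$(x-y)\cdot\{F_t(x)-F_t(y)\}\le0.\tag{4.1}$$

Let $\beta$ be a standard Brownian motion, and let $\xi_t(x)$ be the solution, defined path by path, of

$$d\xi_t=F_t(\xi_t)\,dt+d\beta_t,\qquad \xi_0=x.\tag{4.2}$$

Suppose that $\xi_0$ has density $\psi$. By time reversal [11], $(\xi_t)_{0\le t\le\tau}$ then has the law of $(X_{s-t})_{0\le t\le\tau}$. During the second half of the period, independent noise of variance $\tau$ is added. The Markov operator $B_ah(x)=\mathrm E\,h\{\xi_{2\tau}(x)\}$ therefore preserves $\psi$, and

$$\langle h_1,B_ah_2\rangle=\mathrm E\big[\mathrm E\{h_1(X_s)|X_a\}\,\mathrm E\{h_2(X_s)|X_a\}\big].\tag{4.3}$$

With $a=0$, the right-hand side equals $\langle h_1,Bh_2\rangle$.

Put $T=2\tau r$ and $\gamma_a=\tau/(4\kappa')$, and define

$$\Delta(x,x')=|\xi_T(x)-\xi_T(x')|,\qquad \rho(x,x')=\mathrm E\,\Delta(x,x'),$$

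where both solutions are driven by the same $\beta$. We need three lemmas, proved at the end of this subsection. For a matrix or a higher-order array, $|\cdot|$ denotes the Euclidean norm of its entries.

LEMMA 1. *Let $0<v\le s$ and $V=-\log p_v$. If $u:\mathbb R^d\to\mathbb R^d$ is smooth and bounded, with bounded derivatives, then*

$$\int|u|^2\,p_v\le2\kappa'\int\big(|\nabla u|^2+u^{\mathsf T}\nabla^2V\,u\big)\,p_v .$$

LEMMA 2. *We have*

$$\iint\mathrm E\{\Delta(x,x')^2\}\,\psi(x)\psi(x')\,dx\,dx'\le2\kappa'd\,e^{-\gamma_ar}.$$

LEMMA 3. *For all bounded measurable $h$ and all $x,x'$,*

$$\{B_a^{33r}h(x)\}^2\le2\exp\{\rho(x,x')^2/(16T)\}\;B_a^{33r}(h^2)(x').$$

Define $q_a(x)=(16T)^{-1}\int\rho(x,x')^2\psi(x')\,dx'$. In Lemma 3, divide by the exponential and integrate against $\psi(x')\,dx'$. Jensen's inequality and the invariance of $\psi$ give

$$\{B_a^{33r}h(x)\}^2\le2e^{q_a(x)}\|h\|^2.\tag{4.4}$$

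By Lemma 2,

$$\mathrm E\,q_a(X)\le\frac{2\kappa'd\,e^{-\gamma_ar}}{32\tau r}=\frac{d\,e^{-\gamma_ar}}{64\gamma_ar}.\tag{4.5}$$

It remains to let $a\downarrow0$. The process $a\mapsto\mathrm E\{h(X_s)|X_a\}$ is a martingale, so (4.3) gives $0\le B_a-B\le I$. If $h$ is bounded and Lipschitz, this martingale converges in $L^2$ to $\mathrm E\{h(X_s)|W\}$ as $a\downarrow0$. For such $h$,

$$\|(B_a-B)h\|^2\le\langle h,(B_a-B)h\rangle\to0 .$$

These functions are dense, so $B_a\to B$ strongly, and hence $B_a^{33r}\to B^{33r}$ strongly.

Let $\mathcal H$ be the countable set obtained by normalizing, in $L^2(\psi)$, the nonzero rational linear combinations of indicators of dyadic cubes. Their span is dense and dyadic cubes determine a finite measure, so

$$D_{33r}(x)=\sup_{h\in\mathcal H}\{B^{33r}h(x)\}^2,$$

whether or not $D_{33r}(x)$ is finite. Choose a sequence $a_j\downarrow0$ along which $B_{a_j}^{33r}h\to B^{33r}h$ almost everywhere, for every $h\in\mathcal H$. Put $q=\liminf_jq_{a_j}$. Then (4.4) gives $D_{33r}\le2e^{q}$ almost everywhere. By (4.5) and Fatou's lemma, $\mathrm E\,q(X)\le de^{-\gamma r}/(64\gamma r)$. Since $\log3>1$,

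$$P\{D_{33r}(X)>6\}\le P\{q(X)>1\}\le\frac{d\,e^{-\gamma r}}{64\gamma r}.$$

This proves the theorem if $64\gamma r\ge1$. Otherwise $de^{-\gamma r}>1$, and there is nothing to prove. $\square$

PROOF OF LEMMA 1. The quadratic form on the right is that of the Witten Laplacian on vector fields, familiar from Helffer and Sjöstrand [12]. Put $\ell=u\cdot\nabla V-\operatorname{div}u$. For smooth $\phi$ that grows at most polynomially, together with its gradient, integration by parts gives

$$\int\phi\,\ell\,p_v=\int\nabla\phi\cdot u\;p_v .\tag{4.6}$$

There are no boundary terms, because $p_v$ decays exponentially and $\nabla V$ grows at most linearly. Taking $\phi=\ell$ and integrating by parts once more,

$$\int\ell^2p_v=\int\Big(\sum_{i,j}\partial_iu_j\,\partial_ju_i+u^{\mathsf T}\nabla^2V\,u\Big)p_v\le\mathcal E,$$

where $\mathcal E=\int(|\nabla u|^2+u^{\mathsf T}\nabla^2V\,u)\,p_v$.

Let $\bar u=\int u\,p_v$. In (4.6), take $\phi$ to be $\bar u\cdot x$ minus its mean. Its variance is at most $\kappa'|\bar u|^2$, so $|\bar u|^2\le(\kappa'|\bar u|^2\mathcal E)^{1/2}$, and hence $|\bar u|^2\le\kappa'\mathcal E$. The Poincaré inequality, applied to each coordinate, and the convexity of $V$ give $\int|u-\bar u|^2p_v\le\kappa'\mathcal E$. Adding the two bounds proves the lemma. $\square$

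PROOF OF LEMMA 2. For $0\le t\le T$, let $J_t(x)$ be the Jacobian matrix at $x$ of the random map that takes the state of (4.2) at time $t$ to its state at time $T$. Put

$$M_t(x)=\mathrm E\{J_t(x)^{\mathsf T}J_t(x)\},\qquad K_t=-\nabla F_t .$$

Then $M_t$ is symmetric, $M_T=I$, and $K_t$ is symmetric and nonnegative definite.

The noise in (4.2) is additive, and all spatial derivatives of $F_t$ are bounded. The spatial derivatives of the flow therefore solve linear differential equations with bounded coefficients, and are bounded by nonrandom constants. Consequently $M_t$ is smooth and bounded, with bounded spatial derivatives. Along a path, the Jacobian solves $\dot J=-KJ$. The Feynman–Kac formula gives, in the interior of each half-period,

$$\Big(\partial_t+\tfrac12\sum_i\partial_i^2+F_t\cdot\nabla\Big)M_t=K_tM_t+M_tK_t .$$

Start (4.2) from an independent $\xi_0$ with density $\psi$, and put $e(t)=\mathrm E|M_t(\xi_t)|^2$. This function is continuous, and by Itô's formula

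$$e'(t)=\mathrm E\big\{|\nabla M_t|^2+4\operatorname{tr}(M_tK_tM_t)\big\}(\xi_t)\ge0 .$$

During the first half of each period, $\xi_t$ has density $p_v$ for some $v\in[a,s]$, and $K_t=-\nabla^2\log p_v$ for the same $v$. Lemma 1, applied to each column of $M_t$, gives $e'(t)\ge e(t)/(2\kappa')$ at these times. They have total length $r\tau$, and $e(T)=d$. Hence $e(0)\le de^{-2\gamma_ar}$, and by the Cauchy–Schwarz inequality

$$\int\mathrm E|\nabla\xi_T(x)|^2\,\psi(x)\,dx=\int\operatorname{tr}(M_0)\,\psi\le\{d\,e(0)\}^{1/2}\le d\,e^{-\gamma_ar}.$$

For fixed $\beta$, apply the Poincaré inequality for $\psi$ to each coordinate of $x\mapsto\xi_T(x)$. This gives

$$\iint\Delta(x,x')^2\,\psi(x)\psi(x')\,dx\,dx'\le2\kappa'\int|\nabla\xi_T(x)|^2\,\psi(x)\,dx .$$

Taking expectations over $\beta$ completes the proof. $\square$

PROOF OF LEMMA 3. We first bound an exponential moment of $\Delta=\Delta(x,x')$. Replace $\beta$ by $\beta+\chi$, where $\chi$ is absolutely continuous and $\chi_0=0$. By (4.1), the distance between the old and new solutions grows at rate at most $|\dot\chi_t|$. Thus $\xi_T(x)$ and $\xi_T(x')$ each move by at most $T^{1/2}(\int_0^T|\dot\chi|^2)^{1/2}$, and $\Delta$ is $2T^{1/2}$-Lipschitz in the Cameron–Martin norm.

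Gaussian concentration (see [6], Section 4.5) now gives $P(\Delta>\rho+z)\le e^{-z^2/(8T)}$ for $z\ge0$, where $\rho=\rho(x,x')$. Integrating this bound, $\mathrm E\exp\{(\Delta-\rho)_+^2/(16T)\}\le2$. Since $\Delta^2\le2\rho^2+2(\Delta-\rho)_+^2$,

$$\mathrm E\exp\{\Delta^2/(32T)\}\le2\exp\{\rho^2/(16T)\}.\tag{4.7}$$

Next, with $T'=32T$, we claim that for all $y,y'$,

$$\{B_a^{32r}h(y)\}^2\le\exp(|y-y'|^2/T')\;B_a^{32r}(h^2)(y').\tag{4.8}$$

This is the Harnack inequality of Wang [20]. We recall its proof by coupling, due to Arnaudon, Thalmaier and Wang [2]; see Altschuler and Chewi [1] for related arguments. On $[0,T')$, let $\zeta$ solve

$$d\zeta_t=F_t(\zeta_t)\,dt+d\beta_t-U_t\,dt,\qquad \zeta_0=y,\qquad U_t=\frac{\zeta_t-\xi_t(y')}{T'-t}.$$

By (4.1), $|\zeta_t-\xi_t(y')|\le|y-y'|(1-t/T')$. Hence $|U_t|\le|y-y'|/T'$, and $\zeta_{T'}=\xi_{T'}(y')$. Put

$$\Lambda=\exp\Big(\int_0^{T'}U\cdot d\beta-\tfrac12\int_0^{T'}|U|^2\,dt\Big).$$

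By Girsanov's theorem, $B_a^{32r}h(y)=\mathrm E[\Lambda\,h\{\xi_{T'}(y')\}]$. Also $\mathrm E\Lambda^2\le\exp(|y-y'|^2/T')$. The Cauchy–Schwarz inequality gives (4.8).

Finally, apply (4.8) with $y=\xi_T(x)$ and $y'=\xi_T(x')$. By periodicity and the Markov property,

$$|B_a^{33r}h(x)|\le\mathrm E\Big[e^{\Delta^2/(64T)}\big[B_a^{32r}(h^2)\{\xi_T(x')\}\big]^{1/2}\Big]\le\Big[\mathrm E\,e^{\Delta^2/(32T)}\cdot B_a^{33r}(h^2)(x')\Big]^{1/2}.$$

The lemma follows from (4.7). $\square$

4.2. *Proof of Theorem* 2. There are constants $c',C'>0$, depending on $f_W$ and $\sigma$, such that $\psi(x)\ge c'\exp\{-(|x|+C')^2/(2\sigma^2)\}$. Hence $\hat\varphi/\psi\in L^2(\psi)$. For $h\in L^2(\psi)$,

$$\langle h,\hat\varphi/\psi\rangle=n^{-1}\sum_{i=1}^nY_i\,Q^*h(W_i).$$

By (1.1), this has mean $\langle Q^*h,g\rangle=\langle h,m\rangle$ and variance at most $\|h\|^2/n$.

Put $A=1_{G_r}\Pi_\epsilon$, and take $h=A^*e_j$, where $(e_j)$ is an orthonormal basis of $L^2(\psi)$. Summing over $j$,

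$$\mathrm E\|\tilde m-m\|^2\le\|Am-m\|^2+n^{-1}\|A\|_{\rm HS}^2 .$$

Moreover,

$$\|Am-m\|^2\le\|(I-\Pi_\epsilon)m\|^2+\|1_{G_r^c}\,m\|^2.\tag{4.9}$$

Since $|m|\le1$, (2.1) gives

$$\mathrm E\|\tilde m-m\|^2\le\|(I-\Pi_\epsilon)m\|^2+\frac{6\,\epsilon^{-66r}}n+d\,e^{-\gamma r}.\tag{4.10}$$

In operator norm, $\|(I-\Pi_\epsilon)Q\|^2=\|(I-\Pi_\epsilon)B(I-\Pi_\epsilon)\|\le\epsilon$. As $m=Qg$ and $\|g\|\le1$, we obtain (2.2).

With the stated choice of $r$, the last term in (2.2) is at most $\epsilon$. The middle term is at most $\epsilon$ if $n\ge6\epsilon^{-66r-1}$. Since $r\le8(1+\kappa/\sigma^2)\log(d/\epsilon)$ and $\epsilon\le\frac12$, the stated condition on $n$ is sufficient. $\square$

4.3. *Proof of Theorem* 3. Since $\sigma^2\le1\le\kappa$, we have $\gamma^{-1}\le8\kappa/\sigma^2$. Therefore

$$\lceil\gamma^{-1}\log(d/\alpha)\rceil\le18\kappa\sigma^{-2}\log d\qquad\text{whenever }d^{-1}\le\alpha\le1.\tag{4.11}$$

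For (i), take $\epsilon=\exp\{-\sigma^2\log n/(1206\,\kappa\log d)\}$ and $r=\lceil\gamma^{-1}\log(d/\epsilon)\rceil$. The assumption on $n$ gives $\epsilon\ge d^{-1}$. By (4.11), $66r+1\le1206\,\kappa\sigma^{-2}\log d$, so that $\epsilon^{-66r-1}\le n$. The bound (2.2) is then at most $8\epsilon$.

For (ii) we use a prior built from a random polynomial, an idea also used in [5]. We require three known results.

(a) Under $(A_1)$ and $(A_2)$ there is a universal $C_1$ such that $(\mathrm E|z\cdot W|^p)^{1/p}\le C_1p|z|$ for all $z\in\mathbb R^d$ and $p\ge1$. This is a consequence of Borell's lemma; see [7].

(b) If $f_W$ is log-concave and $f\ne0$ is bounded and Lipschitz, then

$$\|Qf\|^2\ge\|f\|^2\exp\big(-\sigma^2\|\nabla f\|^2/\|f\|^2\big).$$

Indeed, Klartag and Putterman ([15], Proposition 2.3 and Theorem 2.4) show that $\log\|Qf\|^2$ has derivative $-\|\nabla Qf\|^2/\|Qf\|^2$ with respect to $\sigma^2$, and that the Rayleigh quotient $\|\nabla Qf\|^2/\|Qf\|^2$ is nonincreasing for $\sigma^2\in[0,\infty)$.

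(c) The squared quadratic Wasserstein distance from any law to the standard normal law is at most twice their relative entropy (Talagrand [19]).

Let $k=\lceil14\log n/\log d\rceil$. For $d\ge d_0$ and $n$ in the stated range, $k\le15\log n/\log d\le d^{1/3}$. Put $u(w)=w/\max(|w|,\sqrt d/2)$. This is the projection of $2w/\sqrt d$ onto the unit ball, so it is $(2/\sqrt d)$-Lipschitz. Let $\theta$ be standard normal in $(\mathbb R^d)^{\otimes k}$, and define

$$\Gamma_\theta(w)=\theta\cdot u(w)^{\otimes k},\qquad g_\theta=\sin\Gamma_\theta .$$

We record three properties of this prior.

First, (a) gives $\mathrm E|W|^4\le Cd^2$. By the Paley–Zygmund inequality, $P(|W|\ge\sqrt d/2)\ge c$. On that event $\Gamma_\theta(W)$ is standard normal given $W$. Thus, for a universal $c_1\in(0,1)$,

$$\mathrm E_\theta\|g_\theta\|^2\ge c_1.\tag{4.12}$$

Second, at almost every $w$,

$$\mathrm E_\theta|\nabla g_\theta|^2\le\sum_i|\partial_i(u^{\otimes k})|^2\le k|\nabla u|^2+k(k-1)\sum_i(u\cdot\partial_iu)^2\le4k+\frac{4k^2}d\le8k.\tag{4.13}$$

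Third, let $\omega$ be the operator norm of $\mathrm E\{u(W)^{\otimes k}(u(W)^{\otimes k})^{\mathsf T}\}$. Then

$$\|g_\theta-g_{\theta'}\|^2\le\omega\,|\theta-\theta'|^2.\tag{4.14}$$

Let $W'$ be an independent copy of $W$. Bounding the operator norm by the Hilbert–Schmidt norm, and applying (a) conditionally on $W'$, we obtain

$$\omega\le\big[\mathrm E\{u(W)\cdot u(W')\}^{2k}\big]^{1/2}\le(4C_1k/\sqrt d)^k\le d^{-k/7}$$

for $d\ge d_0$. Since $n\le d^{k/14}$, on increasing $d_0$ we have

$$2n\omega\le2d^{-k/14}\le\tfrac12c_1e^{-8k/c_1}.\tag{4.15}$$

Given $\theta$ and $W$, let $Y=\pm1$ with mean $g_\theta(W)$; then (1.1) holds. The $W_i$ are independent of $\theta$, so the mutual information between $\theta$ and the sample is at most $n\log2$. Let $\bar g$ be the posterior mean of $g_\theta$. The prior mean of $g_\theta$ is zero, by symmetry. By (4.14) and (c), $\|\bar g\|^2$ is at most $2\omega$ times the relative entropy of the posterior with respect to the prior. Averaging over the sample,

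$$\mathrm E\|\bar g\|^2\le2n\omega.\tag{4.16}$$

The function $(y,z)\mapsto ye^{-\sigma^2z/y}$ is convex, increasing in $y>0$ and decreasing in $z\ge0$. Hence (b), Jensen's inequality, (4.12) and (4.13) give $\mathrm E_\theta\|Qg_\theta\|^2\ge c_1e^{-8k\sigma^2/c_1}$. The Bayes risk for estimating $Qg_\theta$ is therefore

$$\mathrm E_\theta\|Qg_\theta\|^2-\mathrm E\|Q\bar g\|^2\ge c_1e^{-8k\sigma^2/c_1}-2n\omega\ge\tfrac12c_1e^{-8k\sigma^2/c_1},$$

by (4.15), (4.16) and $\sigma\le1$. Since $k\le15\log n/\log d$, part (ii) follows. $\square$

4.4. *Proof of Theorem* 4. The law of $W$ given $X$ has density $e^{-|w|^2/(2\sigma^2)}$ times a log-concave function. By the Brascamp–Lieb inequality (see [3], Section 4.9), its Poincaré constant is at most $\sigma^2$. Hence, if $f\in L^2(f_W)$ is locally Lipschitz and $\|\nabla f\|\le1$,

$$\langle f,(I-Q^*Q)f\rangle=\mathrm E\operatorname{var}\{f(W)|X\}\le\sigma^2 .$$

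For $t\in[0,1]$ we have $(1-t)^2\le1-t$ and $t\,1_{\{t<1/2\}}\le1-t$. Also $Q^*(I-\Pi_{1/2})Q$ is the function $t\,1_{\{t<1/2\}}$ of $Q^*Q$. The spectral theorem now gives

$$\|f-Q^*Qf\|^2\le\sigma^2,\qquad\|(I-\Pi_{1/2})Qf\|^2\le\sigma^2.\tag{4.17}$$

*Upper bound in* (i). Put $\sigma^2=1700\,\kappa\log d/\log n$. If $\sigma>1$, the zero estimator suffices. Otherwise $d^{-1}\le\sigma^2\le1$, and we use (1.5) with $\epsilon=\frac12$ and $r=\lceil\gamma^{-1}\log(d/\sigma^2)\rceil$. By (4.11), $r\le18\log n/1700$, so $2^{66r}\le n^{1/2}$. By (4.10) and (4.17),

$$\mathrm E\|\tilde g-g\|^2\le2\,\mathrm E\|\tilde m-m\|^2+2\|Q^*Qg-g\|^2\le6\sigma^2+12n^{-1/2}\le C\kappa\,\frac{\log d}{\log n}.$$

*Lower bound in* (i). Use the prior of Section 4.3, but let $Y=\pm1$ have mean $\alpha g_\theta(W)$, where $\alpha^2=c_1/(128k)$. The argument for (4.16) is unchanged. By (4.12) and (4.15), the Bayes risk for estimating $\alpha g_\theta$ is at least $\alpha^2c_1/2$.

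By (4.13) and Markov's inequality, the prior probability that $\|\nabla(\alpha g_\theta)\|>1$ is at most $8k\alpha^2=c_1/16$. We may truncate any estimator to $[-\alpha,\alpha]$, after which its loss is at most $4\alpha^2$. Values of $\theta$ that violate the gradient constraint thus contribute at most $\alpha^2c_1/4$ to the Bayes risk. It follows that $S_n\ge\alpha^2c_1/4\ge c\log d/\log n$.

*Proof of* (ii). Take $\sigma=\epsilon/11$, $r=\lceil\gamma^{-1}\log(5\kappa d/\sigma^4)\rceil$ and $A=1_{G_r}\Pi_{1/2}$. If $f\in\mathcal L$, then $(A_1)$ applied to $f^2$ gives $\mathrm Ef(W)^4\le1+4\kappa\le5\kappa$. By Jensen's inequality, the Cauchy–Schwarz inequality and (2.1),

$$\|1_{G_r^c}\,Qf\|^2\le\{5\kappa\,P(X\notin G_r)\}^{1/2}\le\sigma^2 .$$

Combining this with (4.9), for $Qf$ in place of $m$, and with (4.17),

$$\|f-Q^*AQf\|\le(1+\sqrt2)\,\sigma .$$

The operator $Q^*AQ$ is a contraction, with squared Hilbert–Schmidt norm at most $N=6\cdot2^{66r}$. It is therefore within $\sigma$, in operator norm, of a contraction of rank at most $N/\sigma^2$. The unit ball of the range of this contraction can be covered by $(3/\sigma)^{N/\sigma^2}$ balls of radius $\sigma$. The balls with the same centers and radius $5\sigma$ cover $\mathcal L$, and each contains at most one point of an $\epsilon$-separated set. Hence

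$$H(\epsilon)\le N\sigma^{-2}\log(3/\sigma).$$

Since $r\le C\kappa\epsilon^{-2}\log(\kappa d/\epsilon)$, part (ii) follows. $\square$

4.5. *Proof of Proposition* 1. Fix $x\ne0$, and put

$$w_i=\frac{f_\delta(x-W_i)}{\sum_jf_\delta(x-W_j)},\qquad z_i=\frac{x\cdot W_i}{|x|}.$$

Then $\mathrm E\,\hat m(x)^2=\mathrm E\sum_iw_i^2$. The $z_i$ are independent standard normal variables, and $\partial w_i/\partial z_i=w_i(1-w_i)(|x|-z_i)/\sigma^2$. Gaussian integration by parts in each $z_i$ gives

$$|x|\,\mathrm E\Big(1-\sum_iw_i^2\Big)=\mathrm E\sum_iz_iw_i(\sigma^2+1-w_i)\le(1+\sigma^2)\,\mathrm E\max_i|z_i|\le(1+\sigma^2)\{2\log(2n)\}^{1/2}.$$

Divide by $|x|$, integrate against $\psi$, and use $\mathrm E|X|^{-1}\le(\mathrm E|X|^{-2})^{1/2}=\{(1+\sigma^2)(d-2)\}^{-1/2}$. $\square$
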